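\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}

\title{Derandomized Sunflowers via Random Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff recently obtained a robust sunflower lemma for pseudo-independent distributions, which look like mixtures of nearly identical product distributions on every small set of coordinates. Their proof estimates a high moment by sorting tuples of terms according to their dependency graphs and intersection patterns. We give a one-page proof, with explicit constants, that involves no enumeration. It samples the terms at random and follows a single number, their total overlap.

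We also give a short proof of their application: there are explicit polynomials with small arithmetic circuits, all of whose powers need monotone circuits of size $\exp(m^{\Omega(1)})$, where $m$ is the number of variables. Here a symmetry argument replaces their construction of designs with linear-algebraic expansion.
\end{abstract}

\section{Introduction}

\subsection{Background and Results}

Robust sunflowers are a probabilistic relaxation of the sunflowers of Erd\H{o}s and Rado~\cite{ER60}. They are families in which a random set is very likely to contain a petal. Rossman~\cite{Ros14} introduced them to prove monotone circuit lower bounds, and used Janson's inequality to find one in every large family. For product distributions, the optimal bounds are now known~\cite{ALWZ21,Rao20,BCW21}. In lower bounds for linear-algebraic functions, however, the random set has only limited independence. The work~\cite{CFMSY25} dealt with this through Bazzi's theorem~\cite{Baz09,Tal17}. Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff~\cite{CFMSY26} then gave a direct moment argument, which tolerates a weaker form of independence. This paper simplifies the proofs of their two theorems.

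\paragraph{Sunflowers for pseudo-independent distributions.}
We view a monotone DNF as a family of subsets of $[n]$, its terms. It has \emph{width $w$} if all terms have size at most $w$. Logarithms are in base $2$.

A distribution $\cD$ on $\{0,1\}^n$ is \emph{$(t,\eps)$-pseudo-independent with marginal probability $q$} if its restriction to any set of at most $t$ coordinates is a mixture of product distributions whose bits all have means in $[(1-\eps)q,(1+\eps)q]$. The mixture may depend on the set, and the means may differ from bit to bit.

The \emph{core} of a DNF $\cF$ is the intersection of its terms, and $\cF_\Delta$ is the DNF left after deleting the core from every term. We call $\cF$ a \emph{$(\cD,\delta)$-sunflower} if it has at least two terms and $\Pr_{x\sim\cD}[\cF_\Delta(x)=0]<\delta$. (A single term would meet the second condition trivially.)

\begin{theorem}\label{thm:sunflower}
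Let $w\ge1$ be an integer, let $0<q,\delta<1$, and let $p$ be the least even integer with $p\ge\log(1/\delta)$. Suppose that $\cD$ is $(pw,\frac1{5w})$-pseudo-independent with marginal probability $q$. Then every monotone DNF of width $w$ with more than $(162\,pw/q)^w$ terms contains a $(\cD,\delta)$-sunflower.
\end{theorem}

For $\delta\le1/2$ we have $p\le2\log(1/\delta)$. So the parameters are $t=O(w\log(1/\delta))$, $\eps=\Omega(1/w)$ and size $O(\frac wq\log(1/\delta))^w$, as in the main theorem of~\cite{CFMSY26}.\footnote{This is Theorem~1.1 of~\cite{CFMSY26}, whose formal version is Corollary~2.11 there. The former suppresses the absolute constant in the size bound, and the latter includes it.}

A preprint of Sheshadri~\cite{She26} studies the sharp amount of independence needed for derandomized sunflowers, and obtains a square-root exponent for monotone circuits. We have seen only excerpts of it, so we do not compare proofs. Those excerpts concern exact $t$-wise independence, which is the case $\eps=0$. The application below uses $\eps>0$.

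\paragraph{Monotone radical lower bounds.}
A polynomial is \emph{monotone} if its coefficients are nonnegative, and an arithmetic circuit is monotone if its constants are. All gates have fan-in two. The second theorem of~\cite{CFMSY26} says that passing to a power does not make up for the lack of subtraction. It strengthens a non-explicit quasipolynomial separation from~\cite{CFMSY25}. We prove it with an explicit exponent.

\begin{theorem}\label{thm:radical}
There are monotone multilinear polynomials $P_m(x_1,\dots,x_m)$, $m\in\mathbb N$, with the following properties.
\begin{enumerate}
\item An arithmetic circuit for $P_m$ can be constructed in deterministic time $m^{O(1)}$.
\item For every $k\ge1$, monotone arithmetic circuits for $P_m^k$ have size $\exp(\Omega(m^{1/18}))$, where the implied constant is absolute.
\end{enumerate}
\end{theorem}

\subsection{Challenges and Proof Ideas}

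\paragraph{Moments without enumeration.}
We start where~\cite{CFMSY26} does, by applying Markov's inequality to the $p$-th moment of the centered number of satisfied terms. This moment is a sum over $p$-tuples of terms. In~\cite{CFMSY26} it is estimated by splitting each tuple into connected components, counting the intersection patterns of a component, and summing over the partitions of $[p]$.

We treat the tuple as random and keep only its \emph{overlap} $L$, the number of repeated occurrences of variables in it. A term that meets no other term contributes a small factor, as in the classical tail bounds for limited independence~\cite{SSS95,BR94}. All but $2L$ of the terms are of this kind. Hence a crude bound on the remaining terms loses only a factor $O(1/q)^L$. Spreadness bounds the expectation of this factor, one term at a time. That last calculation is the usual one in second-moment arguments for spread families (see, e.g., \cite{Ros14,MNSZ22}).

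\paragraph{A symmetric matrix-rank polynomial.}
For Theorem~\ref{thm:radical} we keep the plan of~\cite{CFMSY25,CFMSY26}. The polynomial comes from the Cauchy--Binet formula, its matrix is a Nisan--Wigderson design~\cite{NW94}, and the rejected inputs come from a random sign vector. We change two ingredients. First, we use \emph{all} quadratics as columns, and draw accepted inputs in proportion to the coefficients of the polynomial. This distribution is spread by symmetry, so no expansion property is needed. Second, Bayes' rule replaces the estimates on binomial coefficients in the proof of pseudo-independence.

\subsection{Conclusions and Open Problems}

The factor $w$ in the base of our size bound enters only in Lemma~\ref{lem:overlap}, where a random term is tested against up to $pw$ earlier variables. For product distributions, the base can be reduced to $O(\frac1q\log(w/\delta))$. Our argument does not decide whether this is possible under the pseudo-independence hypothesis of Theorem~\ref{thm:sunflower}.

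\subsection{Organization of the Paper}

Section~\ref{sec:sunflower} contains the whole proof of Theorem~\ref{thm:sunflower}. Section~\ref{sec:radical} derives Theorem~\ref{thm:radical} from it. Neither section relies on a result of~\cite{CFMSY25,CFMSY26}.

\section{Robust Sunflower Bounds via Random Overlaps}\label{sec:sunflower}

\begin{definition}
For $r>1$, a nonempty monotone DNF $\cF$ is \emph{$r$-spread} if a uniformly random term $F$ of $\cF$ satisfies $\Pr[A\subseteq F]\le r^{-|A|}$ for every $A\subseteq[n]$.
\end{definition}

\begin{theorem}[Spread lemma]\label{thm:spread}
Let $p\ge2$ be even, let $0<q<1$, and let $\cF$ be an $r$-spread monotone DNF of width $w\ge1$, where $r\ge162\,pw/q$. If $\cD$ is $(pw,\frac1{5w})$-pseudo-independent with marginal probability $q$, then
\[
\Pr_{x\sim\cD}[\cF(x)=0]<2^{-p}.
\]
\end{theorem}

\subsection{Proof Idea}

For $A\subseteq[n]$, put $Z_A:=\prod_{i\in A}(x_i/q)$. Let $F,F_1,\dots,F_p$ be independent uniformly random terms of $\cF$. If $\cF(x)=0$, then $Z_F=0$ for every term $F$. Since $p$ is even,
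\begin{equation}\label{eq:moment}
\Pr_{x\sim\cD}[\cF(x)=0]
\;\le\;\E_{x\sim\cD}\Big[\big(\E_F\,[1-Z_F]\big)^p\Big]
\;=\;\E_{F_1,\dots,F_p}\;\E_{x\sim\cD}\;\prod_{j=1}^p(1-Z_{F_j}).
\end{equation}
Define
\[
\ell_j:=|F_j\cap(F_1\cup\dots\cup F_{j-1})|,\qquad L:=\ell_1+\dots+\ell_p,\qquad K:=81/q.
\]
Pseudo-independence will bound the inner expectation in~\eqref{eq:moment} by $4^{-p}K^L$. Spreadness will give $\E[K^L]<2^p$.

\subsection{Proof of Theorem~\ref{thm:spread}}

\begin{lemma}[A fixed tuple]\label{lem:tuple}
For all terms $F_1,\dots,F_p$, we have $\E_{x\sim\cD}\prod_{j}(1-Z_{F_j})\le4^{-p}K^L$.
\end{lemma}

\begin{proof}
At most $pw$ variables are involved. By averaging over the mixture, we may assume that they are independent, with means in $(1\pm\frac1{5w})q$. For each set $A$ of at most $w$ of these variables, we then have $\frac45\le\E[Z_A]\le e^{1/5}$, and so
\begin{equation}\label{eq:mean}
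|1-\E[Z_A]|\le1/4.
\end{equation}

Let $J$ be the set of indices $j$ such that $F_j$ meets $F_i$ for some $i\ne j$. A variable that occurs in $d\ge2$ of the $p$ terms puts $d$ indices into $J$ and adds $d-1\ge d/2$ to $L$. Hence $|J|\le2L$.

For $j\notin J$, the factor $1-Z_{F_j}$ is independent of all the other factors together. By~\eqref{eq:mean}, its mean is at most $1/4$ in absolute value.

For $j\in J$, let $F_j':=F_j\setminus(F_1\cup\dots\cup F_{j-1})$. Then
\[
|1-Z_{F_j}|\le1+Z_{F_j}\le q^{-\ell_j}(1+Z_{F_j'}).
\]
The sets $F_j'$ are disjoint, so the random variables $1+Z_{F_j'}$ are independent. By~\eqref{eq:mean}, each has mean at most $9/4$. Altogether,
\[
\Big|\E\prod_{j}(1-Z_{F_j})\Big|
\le\Big(\frac14\Big)^{p-|J|}\Big(\frac94\Big)^{|J|}q^{-L}
=4^{-p}\,9^{|J|}\,q^{-L}
\le4^{-p}K^L.\qedhere
\]
\end{proof}

\begin{lemma}[A random tuple]\label{lem:overlap}
We have $\E_{F_1,\dots,F_p}[K^L]<2^p$.
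\end{lemma}

\begin{proof}
Fix $F_1,\dots,F_{j-1}$ and let $U$ be their union. As $|U|\le pw$ and $r\ge2Kpw$,
\[
\E_{F_j}[K^{\ell_j}]
\le\sum_{A\subseteq U}K^{|A|}\Pr[A\subseteq F_j]
\le(1+K/r)^{|U|}\le e^{1/2}<2.
\]
Apply this for $j=p,p-1,\dots,1$ in turn.
\end{proof}

By the two lemmas, the right side of~\eqref{eq:moment} is less than $4^{-p}\cdot2^p$. This proves Theorem~\ref{thm:spread}.\qed

\begin{remark}
Suppose that $\cF$ is $r$-spread and $\cD$ is $(t,\frac1{5w})$-pseudo-independent, for arbitrary $r$ and $t$. Taking the largest admissible even $p$ (the case $p=0$ is trivial) gives
\[
\Pr_{x\sim\cD}[\cF(x)=0]\le4\cdot2^{-\min\{t/w,\;rq/(162w)\}}.
\]
This is the bound $\exp(-\Omega(\min\{t/w,rq/w\}))$ of~\cite[Theorem~2.3]{CFMSY26}. That bound has to be read with a constant prefactor, or with the minimum above a constant. Indeed, if $t=w=1$ and all bits are equal, the failure probability is $1-q$ for every $r$.
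\end{remark}

\subsection{From Spread DNFs to Sunflowers}

The remaining step is the standard passage to a spread link.

\begin{proof}[Proof of Theorem~\ref{thm:sunflower}]
Let $r:=162\,pw/q$, and let $\cF$ have width $w$ and more than $r^w$ terms. Choose $S\subseteq[n]$ to maximize $|\cF_S|\,r^{|S|}$, where $\cF_S:=\{F\setminus S: S\subseteq F\in\cF\}$. Comparing $S$ with $\emptyset$ gives $|\cF_S|\,r^{|S|}>r^w$. Thus $\cF_S$ is nonempty, so $|S|\le w$, and so $|\cF_S|\ge2$. Comparing $S$ with its supersets shows that $\cF_S$ is $r$-spread. In particular, $\cF_S$ has an empty core. Hence $\{F\in\cF:S\subseteq F\}$ has core $S$, and it is a $(\cD,\delta)$-sunflower because Theorem~\ref{thm:spread} gives $\Pr[\cF_S(x)=0]<2^{-p}\le\delta$.
\end{proof}

\section{Separations for the Radical of Monotone Circuits}\label{sec:radical}

We now prove Theorem~\ref{thm:radical}. We may assume that $m$ is large and that $m=(s+1)^3$ with $s+1$ an odd prime. For other $m$, use Bertrand's postulate and leave some variables unused.

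\subsection{The Matrix-Rank Polynomial}

Let $\FF$ be the field with $s+1$ elements. Index the $m$ variables by the polynomials $g$ over $\FF$ of degree at most $2$. The graph
\[
\Gamma_g:=\{(a,g(a)):a\in\FF^\times\}\subseteq\FF^\times\times\FF
\]
has $s$ points, and two distinct graphs share at most two points. Let $M$ be the real $s(s+1)\times m$ matrix whose column $g$ is the indicator vector of $\Gamma_g$. Let $\rho$ be its rank, and let $B$ consist of $\rho$ linearly independent rows of $M$. Write $B[S]$ for the submatrix with columns $S$. By the Cauchy--Binet formula,
\[
P(x):=\det\big(B\diag(x)B^{\mathsf T}\big)=\sum_{|S|=\rho}\det(B[S])^2\prod_{g\in S}x_g ,
\]
so $P$ is monotone and multilinear. Gaussian elimination finds $B$ in polynomial time. The $\rho\times\rho$ determinant has a division-free arithmetic circuit that can be constructed in time $\rho^{O(1)}$~\cite{Ber84}. This proves item~1 for $P_m:=P$.

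For $x\in\{0,1\}^m$, let $f(x)=1$ if $P(x)>0$ and $f(x)=0$ otherwise. Since $B$ and $M$ have the same row space, $f(x)=1$ exactly when the columns $g$ of $M$ with $x_g=1$ span its column space.

Given a monotone circuit for $P^k$, replace $+$ by $\vee$, $\times$ by $\wedge$, and positive constants by $1$. The result is a monotone Boolean circuit for $f$ of the same size~\cite{HY21,CFMSY25}. So item~2 will follow from a lower bound for $f$.

\subsection{Hard Distributions}

Let $\cD_1$ be the distribution of the indicator vector of a set $S$ of $\rho$ columns, drawn with probability proportional to $\det(B[S])^2$. Then $f=1$ on the support of $\cD_1$. This is a determinantal measure, and the formula for its inclusion probabilities used below is standard~\cite{Lyo03}.

\begin{lemma}\label{lem:D1}
For every set $T$ of columns, $\Pr[T\subseteq S]\le s^{-|T|}$.
\end{lemma}

\begin{proof}
Let $\Pi:=B^{\mathsf T}(BB^{\mathsf T})^{-1}B$ be the orthogonal projection onto the row space of $M$. The identity $\det(I+XY)=\det(I+YX)$ gives
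\[
\E\prod_{g\in S}(1+z_g)=\frac{P(\mathbf 1+z)}{P(\mathbf 1)}=\det(I+\diag(z)\Pi).
\]
Comparing coefficients and using Hadamard's inequality for positive semidefinite matrices, we get $\Pr[T\subseteq S]=\det\Pi_{T,T}\le\prod_{g\in T}\Pi_{gg}$.

For a fixed $h$, the permutation $g\mapsto g+h$ of the columns turns row $(a,b)$ of $M$ into row $(a,b+h(a))$. It therefore preserves the row space and commutes with $\Pi$. These permutations act transitively, so all diagonal entries of $\Pi$ equal $\operatorname{tr}(\Pi)/m=\rho/m\le1/s$.
\end{proof}

To sample $x\sim\cD_0$, give each point of $\FF^\times\times\FF$ an independent uniform sign, and set $x_g=1$ exactly when the signs on $\Gamma_g$ sum to zero. As $s$ is even, each bit has mean
\[
q:=2^{-s}\binom{s}{s/2}\in\Big[\frac1{2\sqrt s},\frac12\Big].
\]
The selected columns are orthogonal to the sign vector, and the others are not. So $f(x)=0$ unless all bits are $1$, and hence $\Pr_{x\sim\cD_0}[f(x)=0]\ge1-q\ge1/2$.

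\begin{lemma}\label{lem:D0}
If $t\ge1$ and $16t^2\le s$, then $\cD_0$ is $(t,16t^2/s)$-pseudo-independent with marginal probability $q$.
\end{lemma}

\begin{proof}
Fix at most $t$ graphs. As in~\cite{CFMSY26}, condition on the signs of the points that lie on two or more of them. The corresponding bits are now independent. On each of these graphs $\Gamma_g$, we have fixed a string $\sigma$ of $j\le2t$ signs.

Given $x_g=1$, the signs on $\Gamma_g$ form a uniformly random balanced string. So Bayes' rule gives
\[
\frac{\Pr[x_g=1\mid\sigma]}{q}=2^j\Pr[\sigma\mid x_g=1]=\prod_{i=0}^{j-1}\frac{s-2c_i}{s-i},
\]
where $c_i\in[0,i]$ counts the signs among $\sigma_1,\dots,\sigma_i$ that equal $\sigma_{i+1}$. Each factor is within $i/(s-i)\le4t/s$ of $1$. The product thus lies between $1-8t^2/s$ and $e^{8t^2/s}\le1+16t^2/s$.
\end{proof}

\subsection{The Monotone Boolean Circuit Lower Bound}

Set $w:=\lfloor s^{1/6}\rfloor$ and $\delta:=m^{-4w}$. Let $p=O(w\log s)$ be the least even integer with $p\ge\log(1/\delta)$, and let $t:=2pw=O(s^{1/3}\log s)$. For large $s$,
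\[
\frac{16t^2}{s}\le\frac1{10w}\qquad\text{and}\qquad\frac{162\,t}{q}=O(s^{5/6}\log s)\le\frac s3 .
\]
Lemma~\ref{lem:D0} and Theorem~\ref{thm:sunflower} therefore give:
\begin{quote}
$(\ast)$\quad For $1\le k\le2w$, any family of more than $(s/3)^k$ terms of size $k$ contains a $(\cD_0,\delta)$-sunflower.
\end{quote}
We finish with Razborov's approximation method~\cite{Raz85}, in its robust sunflower form~\cite{Ros14,CKR22,CFMSY25}.

\begin{proof}[Proof of Theorem~\ref{thm:radical}, item 2]
Take a monotone Boolean circuit for $f$ with $N$ gates. We assign to every gate a DNF of width $w$ with at most $(s/3)^k$ terms of each size $k\ge1$. Variables and constants represent themselves. At an $\vee$ or $\wedge$ gate, combine the DNFs of the two inputs into a DNF of width $2w$, and then do the following.
\begin{enumerate}
\item[(a)] While there are more than $(s/3)^k$ terms of some size $k\ge1$, use $(\ast)$ to find a sunflower among them, and replace it by its core.
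\item[(b)] Delete the terms of size greater than $w$.
\end{enumerate}
Each replacement in (a) reduces the number of terms, so there are at most $(m+1)^{2w}\le m^{3w}$ replacements. Replacing a sunflower $\cF$ can only raise the value of the DNF, and does so only at inputs with $\cF_\Delta(x)=0$. So step (a) changes the value with $\cD_0$-probability at most $m^{3w}\delta\le3^{-w}$. Step (b) can only lower the value. By Lemma~\ref{lem:D1}, it does so with $\cD_1$-probability at most $\sum_{k>w}(s/3)^ks^{-k}\le3^{-w}$.

Let $\cA$ be the DNF assigned to the output. By monotonicity, $\cA(x)>f(x)$ requires a change at $x$ in step (a) of some gate, and $\cA(x)<f(x)$ requires one in step (b). Hence
\[
\Pr_{x\sim\cD_0}[\cA(x)>f(x)]\le N3^{-w}\qquad\text{and}\qquad\Pr_{x\sim\cD_1}[\cA(x)<f(x)]\le N3^{-w}.
\]
If $\cA$ contains the empty term, it is identically $1$, and the first probability is at least $1/2$. Otherwise Lemma~\ref{lem:D1} shows that $\cA$ accepts $x\sim\cD_1$ with probability at most $\sum_{k\ge1}3^{-k}=1/2$, and the second probability is at least $1/2$. In both cases $N\ge3^w/2=\exp(\Omega(m^{1/18}))$.
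\end{proof}

\end{document}
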